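# Simply-connected dihedral branched covers of four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ and $Y$ be closed oriented simply-connected four-manifolds and let $B$ be a closed connected surface. We ask when $Y$ is an irregular dihedral $p$-fold cover of $X$, branched along a copy of $B$ with one cone singularity. For $p=3$ we give a complete numerical answer for all smoothable $X$ and $Y$, and for all topological $Y$ when $X=S^4$. For any odd prime $p$ we show that the intersection form of a cover of $S^4$ has real multiplication by $2\cos(2\pi/p)$. Once the genus of $B$ is large, the Euler characteristic and the Kirby–Siebenmann invariant are the only other obstructions. For three-fold covers between manifolds without 1-handles, the branching set can be chosen smooth away from its singular point.

## 1. Introduction

By a theorem of Hilden, Hirsch and Montesinos, every closed oriented three-manifold is an irregular three-fold cover of $S^3$. One dimension higher, four sheets always suffice [20], while three are too few for the four-torus [1]. It remains to decide which four-manifolds are three-fold covers, or more generally irregular dihedral covers, of a given base.

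Kjuchukova [14] studied this problem for branching sets with one cone singularity. She expressed the Euler characteristic and signature of the cover in terms of the embedded surface and an invariant $\Xi_p$ of the singularity. She proved a converse for two-bridge slice singularities inserted in surfaces whose complement has fundamental group $\mathbb Z/2$. The resulting covers contain the base as a connected summand. The signature formula was extended to topological manifolds in [10], and the colored knots that bound colored surfaces were determined in [15].

Further covers of $S^4$ with one knot singularity were constructed in [3]. Blair, Cahn, Kjuchukova and Meier [2] showed that every smooth four-manifold without 1-handles is a three-fold cover of $S^4$ with one singularity, the cone on a *link*. They asked whether the link can be made a knot. They also observed that the 11/8 conjecture would extend their result, up to homeomorphism, to all simply-connected smooth manifolds. In degrees at least four, Piergallini and Zuddas [21] characterized the covers of $\mathbb{CP}^2$ and other basic manifolds. We also recall an announcement, by Bais and these two authors, of a lattice-embedding criterion in those degrees.

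We give criteria that depend only on $X$, $Y$ and the abstract surface $B$. The embedding and the singular knot are produced by the construction.

Throughout, $p=2m+1$ is prime and $D_p$ acts on a set of sheets labelled by $\mathbb Z/p$. Four-manifolds are oriented, and topological unless stated otherwise. We write $Q_X$ for the intersection form, $b^\pm$ for its indices and $\operatorname{ks}$ for the Kirby–Siebenmann invariant. Let $\zeta=e^{2\pi i/p}$ and $\mathcal O=\mathbb Z[\zeta+\zeta^{-1}]$.

**Definition 1.1.** A branched cover is *irregular dihedral* if its monodromy group is $D_p$ and meridians act as reflections. We call $Y$ a *$(p,B)$-cover* of $X$ if there is an orientation-preserving cover $Y\to X$ of this kind whose branching set is homeomorphic to $B$ and is locally flat except at one point. That point is required to be the cone on a knot and to have a single pre-image.

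**Theorem 1.2** (Three-fold covers). *Let $X$ and $Y$ be closed simply-connected four-manifolds and let $B$ be a closed connected surface. Assume that $X=S^4$, or that each of $Q_X,Q_Y$ is indefinite or diagonalizable. Then $Y$ is a $(3,B)$-cover of $X$ if and only if*

1. *$\chi(Y)=3\chi(X)-\chi(B)-1$;*
2. *$b^+(Y)\ge b^+(X)$ and $b^-(Y)\ge b^-(X)$;*
3. *$Q_X$ is even if $Q_Y$ is even;*
4. *$\operatorname{ks}(Y)=\operatorname{ks}(X)$.*

For smooth $X$ and $Y$, the assumption on the forms holds by Donaldson's theorem, and (4) is automatic. Taking $X=S^4$, every closed simply-connected $Y$ with $b_2>0$ and $\operatorname{ks}=0$ is a three-fold cover of the sphere. This needs no appeal to the 11/8 conjecture, and it includes the manifold with form $E_8\oplus E_8$.

For larger primes there is a new obstruction. Say that a form has *real multiplication* if its lattice can be made a free $\mathcal O$-module on which $\mathcal O$ acts by self-adjoint maps.

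**Theorem 1.3** ($p$-fold covers of the sphere). *Let $p\ge5$, let $Y$ be a closed simply-connected four-manifold and let $B$ be a closed connected surface. If $Y$ is a $(p,B)$-cover of $S^4$, then $b_2(Y)=m(3-\chi(B))$, $\operatorname{ks}(Y)=0$, and $Q_Y$ has real multiplication. The converse holds if $\chi(B)\le-13p$.*

**Corollary 1.4.** *Let $p\ge5$ and let $Y$ be closed and simply-connected.*

*(a) Suppose that $\mathbb Q(\zeta)$ has odd class number, as it does for $p\le23$, and that $\chi(B)\le-13p$. If $Q_Y$ is odd and indefinite of rank $m(3-\chi(B))$ and $\operatorname{ks}(Y)=0$, then $Y$ is a $(p,B)$-cover of $S^4$.*

*(b) If $b^+(Y)=1$ or $b^-(Y)=1$, then $Y$ is not a $(29,B)$-cover of $S^4$ for any $B$.*

Our last theorem answers the question from [2] quoted above, over a larger class of bases. Homotopy spheres are excluded by (1).

**Theorem 1.5** (Smooth branching sets). *Let $X$ and $Y$ be closed smooth four-manifolds with handle decompositions without 1-handles. If conditions (1)–(3) of Theorem 1.2 hold, the $(3,B)$-cover $Y\to X$ can be chosen PL, with $B$ smooth away from its singular point.*

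We have not removed the handle hypothesis from Theorem 1.5. For $p\ge5$ we leave open the cases of small genus and of bases other than $S^4$.

Section 2 proves the necessary conditions. Section 3 develops the correspondence between bands and 2-handles, which goes back to Montesinos [17] and Edmonds [6]. Section 4 contains the main step: a cover bounded by a homology sphere is modified until it is bounded by $S^3$. Related uses of claspers in branched covers and in concordance appear in [8, 9]. Section 5 constructs the covers, and Appendix A supplies two lemmas on lattices.

## 2. Intersection forms of dihedral covers

**Proposition 2.1.** *If $Y$ is a $(p,B)$-cover of $X$, then $\chi(Y)=p\chi(X)-m(\chi(B)+1)$, and conditions (2)–(4) of Theorem 1.2 hold.*

*Proof.* The first formula, from [14], follows by counting pre-images. Pull-back multiplies the intersection form by the odd number $p$, which gives (2) and (3).

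The branching set has a smoothable neighborhood, made of the cone and a normal disk bundle [7, §9.3]. Its pre-image is also smoothable. The invariant $\operatorname{ks}$ is additive under gluing along three-manifolds and multiplicative under unbranched covers. Hence $\operatorname{ks}(Y)=p\operatorname{ks}(X)=\operatorname{ks}(X)$. ∎

Let $g\in D_p$ be translation by $1$ and let $\tau$ be a reflection. Let $\Lambda\subset\mathbb Z[\langle g\rangle]$ be spanned by $c_j=g^j-g^{-j}$ for $1\le j\le m$. With $\zeta+\zeta^{-1}$ acting as $g+g^{-1}$, it is the free $\mathcal O$-module on $c_1$.

**Proposition 2.2.** *If a simply-connected $Y$ is a $(p,B)$-cover of $S^4$, then $Q_Y$ has real multiplication.*

*Proof.* Let $f$ be the covering map and $Z$ the associated regular cover, so that $Y=Z/\tau$. To work with cellular chains, replace the exterior of $B$, relative to its boundary, by a homotopy equivalent finite complex. Define a chain map on $C_*(Y)$ by
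$$T[c]=[gc]+[g^{-1}c],$$
where $c$ is a cell of $Z$. On $H^2(Y;\mathbb Q)=H^2(Z;\mathbb Q)^\tau$ it induces $g+g^{-1}$. Since $g$ preserves the cup product pairing, $T$ is self-adjoint.

The minimal polynomial of $\zeta+\zeta^{-1}$, evaluated at $T$, is $\sum_jg^j$. This operator factors through $f_*$, so $C'=\ker f_*$ is a complex of $\mathcal O$-modules.

These modules are free. A cell outside $B$ contributes the augmentation ideal $I=c_1\mathbb Z[\langle g\rangle]\cong\mathcal O\oplus\mathcal O\zeta$. A nonsingular cell of $B$ contributes $I/\Lambda\cong\mathcal O$, and the singular point contributes nothing. The only homology groups of $C'$ are
$$H_2(C')=H_2(Y),\qquad H_3(C')=\mathbb Z/p=\mathcal O/(2-T).$$
Taking Euler characteristics in the class group of $\mathcal O$ shows that the torsion-free module $H_2(Y)$ has trivial Steinitz class. It is therefore free. ∎

Give $\Lambda$ the form $\langle\,,\rangle$ in which the $c_j$ are orthonormal. Then $\mathcal O$ acts by self-adjoint maps. Consequently the forms with real multiplication are the forms
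$$Q_A(x,y)=\sum_{s,t}\langle A_{st}x_t,y_s\rangle\quad\text{on }\Lambda^r,\tag{2.1}$$
with $A$ a symmetric matrix over $\mathcal O$. Such a form is unimodular exactly when $\det A$ is a unit. Over $\mathbb R$ it is the sum of the images of $A$ under the $m$ real embeddings.

*Proof of Corollary 1.4, assuming Theorem 1.3.* The circular units realize all sign patterns if and only if $\mathbb Q(\zeta)$ has odd class number [5]. In that case diagonal matrices of units give odd forms of every possible signature, which proves (a).

In (b), $\pm\det A$ would be a unit that is negative at exactly one embedding. Its conjugates would generate all sign patterns. But for $p=29$ the class number is $8$ and all units of $\mathcal O$ are circular [5]. ∎

## 3. Lifting bands

Let $f:M\to\Sigma$ be an irregular dihedral cover of closed connected oriented three-manifolds, branched along $L$. Put $G=\pi_1(\Sigma-L)$ and let $G_0$ be the kernel of the monodromy. Lifting to sheet $s$ defines $\lambda_s:G_0\to\pi_1(M)$.

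The *color* of a meridian is the sheet it fixes. Write $f^{-1}(L)=R\cup R'$, where $R$ has branching index two and $R'$ has index one. A meridian of color $s$ lifts in sheet $s$ to a meridian of $R'$, which is null-homotopic in $M$. Thus dragging an arc in $M$ across $R'$ changes the monodromy of its projection by the reflection fixing the sheet of the arc.

**Lemma 3.1.** *Suppose that $\Sigma=S^3$.*

*(a) If $\pi_1(M)$ is perfect, then $(\lambda_s)_s$ maps each term of the derived series of $G_0$ onto $\pi_1(M)^p$.*

*(b) If $p=3$, then $\lambda_0(\ker\lambda_1)=\pi_1(M)$.*

*Proof.* The stabilizer of sheet $s$ surjects onto $\pi_1(M)$. It is generated by $G_0$ and one meridian of color $s$, so $\lambda_s$ is onto. Put $N_s=\ker\lambda_s$.

(a) Suppose that $N_sN_t\ne G_0$ for some $s\ne t$. The finitely generated perfect group $G_0/N_sN_t$ then has a nonabelian simple quotient $G_0/N$. Meridians of color $s$ act trivially on $G_0/N_s$, and likewise for $t$. So they normalize $N$ and act trivially on $G_0/N$. Together with $G_0$ they generate $G$, so $N$ is normal in $G$.

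Every meridian is conjugate to one of color $s$, and meridians generate $G$. Hence $G$ acts trivially on the nonabelian group $G_0/N$, which is absurd.

Thus $\lambda_s(N_t)=\pi_1(M)$ for all $t\neq s$. Taking iterated commutators gives $\lambda_s(\bigcap_{t\ne s}N_t)=\pi_1(M)$. So $G_0$ maps onto the perfect group $\pi_1(M)^p$, and so do its derived subgroups.

(b) Work modulo the normal subgroup $\lambda_0(N_1)$. The product of two meridians of color $1$ lies in $N_1$. So all meridians of color $1$ lift to the same path from sheet $0$ to sheet $2$.

The meridians of color $2$ are obtained from these by conjugating with one fixed meridian of color $0$. They therefore all lift to the same path from sheet $0$ to sheet $1$. Conjugating instead with a fixed meridian of color $2$ shows that meridians of color $0$ lift to the composite of these two paths. Since meridians generate $G$, every loop is trivial in the quotient. ∎

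Given a band attached to $L$, let $D$ be a thin disk that contains its core and is perpendicular to it. It meets $L$ in two points. Let $\ell=\partial D$. We consider only bands with $\ell\in G_0$, and such bands exist with any prescribed attaching map.

The pre-image of $D$ consists of $m$ annuli and one *unramified disk*. The framed cores of the annuli are the *lifts* of the band. The cover extends over the saddle cobordism defined by the band. The saddle adds the relation $\ell=1$ downstairs and attaches 2-handles along the lifts upstairs, as in [17].

Fix spin structures on $M$ and $\Sigma$, so that framed knots have a *parity*. In a homology sphere this is the parity of the framing number. On $M-R$, the pulled-back spin structure differs from that of $M$ by a class $\theta\in H^1(M-R;\mathbb Z/2)$, which is nonzero on meridians of $R$. For a framed knot $\ell$ with trivial monodromy and a lift $\tilde\ell$,
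$$\operatorname{parity}(\tilde\ell)=\operatorname{parity}(\ell)+\theta(\tilde\ell).\tag{3.1}$$
In particular, an even knot in $G_0^2[G_0,G_0]$ has only even lifts.

Homotopic framed links with the same parities are regularly homotopic, so they differ by isotopies and crossing changes. The same holds for embeddings of a connected oriented surface with boundary. We describe a crossing change by an arc, along which a finger of one strand is pushed until it clasps another.

**Lemma 3.2.** *Consider disjoint bands with fixed attaching maps.*

*(a) The parity of any one lift can be changed without changing the other parities or the homotopy classes of the lifts.*

*(b) Choose one lift of each band. Any crossing change in the resulting link $J$ is induced by a crossing change of the bands.*

*Proof.* (a) Let the lift pass through sheet $s$. Insert $\nu^2$ in the core, where $\nu$ is a meridian of color $s$. This replaces $\ell=\nu_+\nu_-$ by $\nu_+\nu^2\nu_-\nu^{-2}$. The loop $\nu^2$ lifts to a meridian of $R$ in every sheet except $s$, where it is trivial. Now apply (3.1).

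(b) Put the arc describing the change in general position and project it. Exactly one other lift of the projected arc starts on $J$. If that lift also ends on $J$, drag the original arc once across $R'$, after which it no longer does. Make the crossing change downstairs. The second finger of $J$ does not clasp $J$, so it can be retracted. ∎

## 4. Making the boundary a sphere

A cover can be completed by a cone only if its boundary is $S^3$. Our aim is to achieve this without altering intersection forms. Write $\mu$ for the Rokhlin invariant.

**Proposition 4.1.** *Let $Y_0\to X_0$ be an irregular dihedral $p$-fold cover of compact simply-connected four-manifolds, branched along a locally flat proper surface $F$. Suppose that $\partial X_0=S^3$, that $\pi=\pi_1(X_0-F)$ is solvable, and that $M=\partial Y_0$ is a homology sphere with $\mu(M)=0$. Then there is a cover with the same properties and with $\partial Y_0=S^3$. The forms $Q_{X_0}$ and $Q_{Y_0}$, the invariant $\operatorname{ks}(X_0)$ and the homeomorphism type of $F$ are unchanged.*

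We use tree claspers [12], which we call *trees*. A tree of degree $k$ is an embedded surface with $k$ nodes and $k+2$ annular leaves, joined by edges. To perform surgery on it, first replace each inner edge by a $0$-framed Hopf pair of leaves. Then replace each node and its three edges by $0$-framed Borromean rings, each ring linking one leaf. This surgery preserves homology, linking numbers and framings.

We need two standard facts.

* If a leaf bounds a disk that induces its framing and misses the rest of the tree, the surgery is trivial in a neighborhood of the tree and the disk [12, §2].
* (Zip construction [12, §3.3], [4].) Cut a leaf of a tree $\Gamma$ along an arc into two loops $x_1,x_2$. In a neighborhood of $\Gamma$ and the arc, surgery on $\Gamma$ equals two successive surgeries on trees of the same degree. The first is $\Gamma$ with that leaf replaced by $x_1$. The leaves of the second are $x_2$ and parallel copies of the other leaves of $\Gamma$.

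Call a tree in a homology sphere *even* if its leaves are even. Write $M\sim_kM'$ if $M'$ is obtained from $M$ by successive surgeries on even trees of degree at least $k$. This relation is symmetric: apply the zip construction to a trivial leaf, written as the band sum of a leaf and its reversed parallel.

**Lemma 4.2.** *A crossing change between two even trees of degrees $k$ and $k'$ preserves the $\sim_{k+k'}$ class of the surgered manifold.*

*Proof.* A crossing with an edge can be slid along the tree to its leaves. So we may assume that the change is between leaves $x$ and $x'$. It replaces $x$ by its band sum with a small meridian $y$ of $x'$. Write $x'$ as the band sum of a curve that bypasses $y$ and a small meridian $y'$ of $y$.

Apply the zip construction to both trees. We obtain the original two trees, followed by two even trees whose leaves $y,y'$ form a Hopf pair. The latter fuse into one even tree of degree $k+k'$. ∎

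**Lemma 4.3.** *If $M$ is a homology sphere with $\mu(M)=0$, then $M\sim_1S^3$.*

*Proof.* Present $M$ by surgery on an evenly framed link [13]. The signature of its linking matrix is divisible by $16$. Add split links presenting $\pm K3$ and $S^2\times S^2$, and slide handles, to make the matrix a sum of hyperbolic planes.

The link now differs from a split union of $0$-framed Hopf links by $\Delta$-moves [16, 18]. Each move is surgery on a tree of degree one whose leaves are meridians of the link. These leaves have framing $0$ in the surgered manifold, because the inverse of the linking matrix has zero diagonal. ∎

*Proof of Proposition 4.1.* Let $L=\partial F$ and choose $d$ with $\pi^{(d)}=1$. Call an even tree $\Gamma_0\subset S^3-L$ *permitted* if its leaves lie in $G_0^{(d+1)}$ and surgery on it returns $S^3$. By (3.1), its $p$ lifts are even trees.

*Step 1. Surgery on a permitted tree extends over the four-manifolds.*

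Attach 2-handles to $X_0$ along the surgery link of $\Gamma_0$, and extend $F$ as a product. The attaching circles are null-homotopic in $X_0-F$. So the new complement $E$ has group $\pi$, and each handle gives an immersed sphere in $E$.

Let $\alpha_i$ be the spheres from the Borromean rings. These rings lie in a three-ball in $S^3-L$, and we cap them in a collar of that ball. All equivariant intersection and self-intersection numbers among the $\alpha_i$ therefore vanish.

Let $\beta_i$ be the spheres from the leaves, capped below the collar. Each leaf lies in the ball or meets it in one arc, so the $\beta_i$ are algebraically dual to the $\alpha_i$. Each leaf is also a product of commutators of loops that are null-homotopic in $X_0-F$. Its cap can therefore be chosen homologous to a surface in $S^3$. Then $\beta_i\cdot\beta_i$ is its framing, which is even.

We use the sphere embedding theorem [7], in the form of [22, Theorem B]. In a four-manifold with solvable fundamental group, spheres with vanishing intersection and self-intersection numbers, and with algebraic duals on which $w_2$ vanishes, are homotopic to disjoint locally flat spheres with geometric duals. Apply it to the $\alpha_i$ and surger the resulting spheres.

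Because of the geometric duals, the complement of $F$ still has group $\pi$. The spheres and their duals lift, so the base and the cover both remain simply-connected. Upstairs and downstairs, the 2-handles added a unimodular orthogonal summand with matrix $\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$. We surgered its first half, so both original forms are restored. Neither operation changes $\operatorname{ks}$.

The new cover has boundary $M$ surgered along the lifts of $\Gamma_0$.

*Step 2. Given an even tree $\Gamma\subset M$ of degree $k$, some permitted tree changes $M$ into a manifold $M'\sim_{k+1}M_\Gamma$.*

By Lemma 3.1(a), choose an even tree $\Gamma_0$, with leaves in $G_0^{(d+1)}$, whose lift in sheet $0$ is homotopic to $\Gamma$ and whose other lifts are null-homotopic.

Consider a self-crossing change of the lift in sheet $s$. The projection of its arc has monodromy fixing $s$. After dragging the arc across $R'$ if necessary, this monodromy is a reflection and so fixes no other sheet. The corresponding change of $\Gamma_0$ then leaves the isotopy class of each other lift unchanged.

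In this way we make the lift in sheet $0$ isotopic to $\Gamma$. We also make each other lift, taken by itself, isotopic to a tree with trivial leaves.

Any crossing change of $\Gamma_0$ in $S^3$ can be made along an arc whose monodromy is a nontrivial translation. Such a change affects no individual lift. We can therefore also give $\Gamma_0$ trivial leaves in $S^3$, so that it is permitted.

Finally, the lifts can be separated from one another by crossing changes. Lemma 4.2 gives $M'\sim_{2k}M_\Gamma$.

*Step 3. If $k\ge p-3$, we can arrange that $M'=M_\Gamma$.*

Now $\Gamma$ has at least $p-1$ leaves. For the $j$-th leaf take a small trivial band, based so that its color is $j$ if $j\le p-1$, and is nonzero otherwise. Insert in its core an element of $G_0^{(d+1)}$ whose lift in sheet $0$ represents the leaf and whose other lifts are trivial.

The loop $\ell_j=\partial D_j$ is the commutator of this element with a meridian, so it lies in $G_0^{(d+1)}$. The lift of the band through sheet $0$ is even and homotopic to the leaf. By Lemma 3.2(b), we may assume that these lifts form the framed link of leaves of $\Gamma$.

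Isotope $\Gamma$ so that its leaves are boundary circles of the corresponding annuli. Push the rest of $\Gamma$ off $f^{-1}(L\cup\bigcup_j D_j)$ and put it in general position. Its projection $\Gamma_0$ is an embedded tree whose leaves bound the disks $D_j$, so it is permitted.

Label the sheets along $\Gamma_0$ so that $\Gamma$ lies in sheet $0$. For $j\le p-1$, the color of $D_j$ is then $\pm j$. We make it $j$ by dragging the adjacent edge across $R'$ if necessary. The $j$-th leaf of the lift in sheet $j$ now bounds the unramified disk over $D_j$, which meets nothing else. All lifts other than $\Gamma$ therefore have trivial surgeries.

*Step 4. Conclusion.*

Suppose that $M'\sim_{k+1}M$ and that $\Gamma$ is an even tree in $M$. By general position $\Gamma$ can be carried through the intervening surgeries to an even tree $\Gamma'\subset M'$, with $M'_{\Gamma'}\sim_{k+1}M_\Gamma$. So if $M\sim_kS^3$, applying Steps 1 and 2 to one tree at a time replaces $M$ by a manifold $\sim_{k+1}S^3$.

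Starting from Lemma 4.3, we reach $k\ge p-3$. Steps 1 and 3 then replace the boundary by $S^3$. ∎

## 5. Constructing dihedral covers

We first build a cover with the correct intersection form and a solvable group, and then apply Proposition 4.1. The smooth construction at the end of the section does not use that proposition.

By Freedman's classification and its proof [7, §10.1], we can write $X=X_0\cup B^4$. Here $X_0$ is a contractible manifold $C$ with 2-handles attached along a framed link $k=k_1\cup\dots\cup k_n$. For $X=S^4$ take $C=B^4$ and $n=0$.

Take two trivial disks near a point of $\partial C$, with boundary $L_0$ and meridians $a,b$ of colors $0,1$. Their complement has the free group on $a,b$ as fundamental group. The associated cover of $C$ is a boundary sum of $p$ copies of $C$. We place $k$ so that its components have trivial monodromy, and we attach bands to $L_0$. This gives a cover $Y_0\to X_0$, branched along a surface $F$.

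**Lemma 5.1.** *Let $Y$ be closed and simply-connected, with $\operatorname{ks}(Y)=\operatorname{ks}(X)$. Suppose that:*

1. *$F$ is $B$ with a disk removed;*
2. *the band relations define a solvable quotient of $\langle a,b\rangle$;*
3. *the linking matrix of the lifts of $k$ and of the bands represents $Q_Y$;*
4. *$Q_Y$ is even, or the characteristic sublink contains a lift of a band.*

*Then $Y$ is a $(p,B)$-cover of $X$.*

*Proof.* The boundary $M$ of $Y_0$ is a homology sphere. Capping it with a contractible manifold gives a closed manifold with form $Q_Y$ and Kirby–Siebenmann invariant $\operatorname{ks}(X)+\mu(M)$. If $Q_Y$ is even, this invariant is determined by the signature, so $\mu(M)=0$.

Otherwise we show that $\mu(M)$ can be changed. Label the sheets so that the band in (4) has color $0$. Let $S=-S$ be the nonempty set of sheets in which it lifts to the characteristic sublink, and pick $s\in S$. Bring three strands of the band together, two with the same labelling of sheets and the third shifted by $2s$. Perform a $\Delta$-move on them.

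This preserves (1)–(4) and makes $|S\cap(S+2s)|$ $\Delta$-moves on the characteristic sublink. That number is odd, since the involution $x\mapsto2s-x$ of $S\cap(S+2s)$ has one fixed point. Each move changes the Arf invariant of the sublink [18], and hence changes $\mu(M)$ [13]. So we may assume that $\mu(M)=0$.

Apply Proposition 4.1 and cone off both boundaries. We obtain a $(p,B)$-cover $Y'\to X'$ with the required forms and with $\operatorname{ks}(X')=\operatorname{ks}(X)$. Proposition 2.1 gives $\operatorname{ks}(Y')=\operatorname{ks}(Y)$. Freedman's classification identifies $X'$ with $X$ and $Y'$ with $Y$. ∎

*Proof of Theorem 1.3.* Necessity was proved in Section 2. For the converse, write $Q_Y=Q_A$ as in (2.1), where $A$ has size $r=3-\chi(B)$.

The ring $\mathcal O/2$ is a product of finite fields. So $x^{\mathsf T}Ax$ modulo $2$ is the square of a linear form. After elementary changes of basis, we may assume that $A_{ss}\in2\mathcal O$ for all $s\ge2$.

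*The group.* Put $t=ab$. Consider the $6p+1$ words
$$t^{2p},\qquad[a^2,t^ja^2t^{-j}],\qquad[b^2,t^jb^2t^{-j}],\qquad[a^2,t^jb^2t^{-j}]\qquad(0\le j<2p).$$
The conjugates of $a^2$ and $b^2$ by powers of $t$ generate a normal subgroup with dihedral quotient. Killing the listed words makes this subgroup abelian, so it leaves a solvable group.

For each word $w$, attach two untwisted bands with relations $[a,w]=1$ and $[b,w]=1$. These relations define a central extension of that solvable group. Since $w\in G_0^2[G_0,G_0]$, all lifts of these bands are even.

Let the first of our $r$ bands join the two disks. As $r-1\ge12p+6$, we can choose the attaching maps, and the remaining bands, so that $F$ is $B$ with a disk removed.

*The form.* The 2-handles over one band span a copy of $\Lambda$. The operator $T$ of Proposition 2.2 acts on it as $g+g^{-1}$ and is self-adjoint for the same reason as before. So $Q_{Y_0}=Q_{A'}$ for a symmetric matrix $A'$ over $\mathcal O$.

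The elements $T_i=\zeta^i+\zeta^{-i}$, for $1\le i\le m$, form a $\mathbb Z$-basis of $\mathcal O$. The number $\langle T_ic_j,c_j\rangle$ is $-1$ if $i\equiv\pm2j\pmod p$, and is $0$ otherwise. Thus the parities of the lifts of the $s$-th band determine $A'_{ss}$ modulo $2$. Applying Lemma 3.2(a) to the bands not used for the group, we arrange that $A'_{ss}\equiv A_{ss}\pmod2$ for every $s$.

Give all bands color $0$. Make a crossing change between two bands along an arc whose monodromy is translation by $i$. In each sheet $s$, the first band crosses the lift of the second in sheet $s+i$. This changes the corresponding entry of $A'$ by $\pm T_i$, or by $\pm2T_i$ if the two bands coincide. Crossing changes preserve the band relations, so we can arrange that $A'=A$. Lemma 5.1 now applies. ∎

*Proof of Theorem 1.2.* Necessity is Proposition 2.1. Assume (1)–(4), and put $r=3-\chi(B)\ge1$, so that $b_2(Y)=3n+r$.

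Let $e_i$ be the basis of $H_2(X)$ given by the $k_i$. Lemmas A.1 and A.2 supply a basis $\{e_{i,s}\}\cup\{z_1,\dots,z_r\}$ of $H_2(Y)$, with $s\in\mathbb Z/3$, such that
$$\sum_se_{i,s}\cdot e_{j,t}=e_i\cdot e_j,\qquad\sum_se_{i,s}\cdot z_j=0.\tag{5.1}$$
We realize $e_{i,s}$ by the lift $k_{i,s}$ of $k_i$, and $z_j$ by a band.

*The lifts of $k$.* Start with $k$ disjoint from a ball containing $L_0$. Its lifts form three split copies of $k$.

A crossing change between a band and $k_i$ changes the linking numbers of the lifted band with $k_{i,0},k_{i,1},k_{i,2}$ by a permutation of $(1,-1,0)$. Every permutation is available. So we can clasp a small trivial band with $k$ to make these linking numbers any vector $y$ with $\sum_sy_{i,s}=0$ for all $i$.

Give the two strands of $L_0$ that meet the disk $D$ of this band a half twist. If we forget $k$, this is an isotopy of $L_0$. Upstairs it is $\pm1$ surgery on an unknot, and it changes the linking matrix of the $k_{i,s}$ by $\mp yy^{\mathsf T}$.

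These matrices generate all symmetric integer matrices whose $3\times3$ blocks have zero row sums. By (5.1), we can therefore place $k$ so that its lifts have linking matrix $(e_{i,s}\cdot e_{j,t})$.

*The group.* Induce the character $(-1)^\theta$ from the stabilizer of a sheet to a three-dimensional representation of $\langle a,b\rangle$. It sends $a$ and $b$ to quarter turns about perpendicular axes, so its image is $S_4$. By (3.1), the lift of a band is even exactly when its relation holds in this representation.

If $Q_Y$ is odd, join the two disks by a first band with relation
$$b=(ab^{-1})\,a\,(ab^{-1})^{-1}.$$
With $x=ba^{-1}$, this reads $axa^{-1}=x^2$, so it defines a metabelian group. Since $S_4$ is not metabelian, the lift is odd. By Lemma A.2, so is $z_1\cdot z_1$.

If $Q_Y$ is even, then $r$ is even and $B$ is nonorientable. Join the disks by a band with relation $aba=bab$, and attach a twisted band with relation $b^2ab^{-2}=a^{-1}$. Both relations hold in $S_4$, so both lifts are even.

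These two relations define a solvable group. Indeed, they give $ab^2a^{-1}=a^2b^2$, and conjugation by $aba$ exchanges $a$ and $b$. So $\langle a^2,b^2\rangle$ is normal, with quotient $S_3$. It is metacyclic, since $b^2$ inverts $a^2$.

*The remaining bands.* Choose these so that $F$ is $B$ with a disk removed, and correct their parities by Lemma 3.2(a). The lift of any band has total linking number zero with the three lifts of $k_i$, because it projects to an arc. By (5.1), crossing changes among the bands and with $k$ now produce the required linking matrix. They preserve the band relations.

Condition (4) of Lemma 5.1 holds by Lemma A.2, and the theorem follows. ∎

*Proof of Theorem 1.5.* As in [21], we first cover a neighborhood of a 2-complex. Turn both handle decompositions upside down, so that they have no 3-handles.

Let $V_X$ be the 1-handlebody of $X$, with $q$ 1-handles. After handle slides, the attaching circles $k_1,\dots,k_q$ form the standard basis of $H_1(V_X)$. The remaining $k_i$ are null-homologous and give a basis $e_i$ of $H_2(X)$.

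Suppose that $Y$ has $q'$ 1-handles. Branch $V_X$ along $q'+2$ trivial disks, one of color $0$ and the others of color $1$, in a ball that misses the $k_i$. The cover $V$ is the boundary sum of three copies of $V_X$ and $q'$ copies of $S^1\times B^3$. Add $3q$ cancelling pairs of 1- and 2-handles to $Y$, and identify its 1-handlebody with $V$.

Take $\varphi$ from Lemma A.1. Since $\varphi$ is primitive, handle slides produce 2-handles $h_i$ of $Y$ as follows. For $i\le q$, the handle $h_i$ is the sum of the three cancelling handles over the $i$-th 1-handle. For $i>q$, it represents $\varphi(e_i)$.

In both cases the attaching circle of $h_i$ is homologous to the pre-image $\tilde k_i$ of $k_i$. Insert a collar $\partial V\times I$ below the 2-handles. Join these two links by a connected oriented surface in the collar, and let $S_i$ be its union with the core of $h_i$.

We arrange that all $S_i\cdot S_j$ vanish, using the lifted framings when $i=j$. For $i,j>q$, capping with lifted Seifert surfaces gives
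$$S_i\cdot S_j=\varphi(e_i)\cdot\varphi(e_j)-3e_i\cdot e_j=0.$$
For $j\le q$, choose the framing of one cancelling handle to make $S_j\cdot S_j$ even. A belt sphere over the $j$-th 1-handle meets $S_j$ algebraically once and the other $S_i$ algebraically zero times. Adding copies of these spheres kills all remaining numbers.

Add tubes to make the $S_i$ disjoint. Add further tubes along monotone arcs to remove their local maxima and minima in the collar.

Each $S_i$ is connected and has three boundary circles. It therefore admits a simple three-fold branched cover $S_i\to D^2$ that is trivial over the boundary. Taking products with $D^2$, we obtain a cover
$$P=V\cup\bigcup_i(S_i\times D^2)\longrightarrow X-\mathring B^4,$$
branched along a union of disks.

In the collar the $S_i$ have only saddles, and each saddle contributes a 2-handle to the complement [11, §6.2]. Hence $Y$ is obtained from $P$ by attaching 2-handles and one 4-handle.

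By Lemmas 3.1(b) and 3.2, these 2-handles can be realized by bands with arbitrarily prescribed attaching maps. By (1), the resulting branching surface has Euler characteristic $\chi(B)-1$. We may therefore choose the attaching maps so that it is $B$ with a disk removed. Its boundary is a knot whose cover is the boundary of the 4-handle. Coning completes the proof. ∎

## Appendix A. Embeddings of lattices

Assume the hypotheses and conditions (1)–(3) of Theorem 1.2. Write $n=b_2(X)$ and $b_2(Y)=3n+r$, with $r\ge1$.

**Lemma A.1.** *There is a primitive embedding $\varphi:H_2(X)\to H_2(Y)$ with $\varphi(x)\cdot\varphi(y)=3x\cdot y$. If $Q_Y$ is odd, the orthogonal complement $K$ of its image can be taken odd.*

*Proof.* We may assume that $n>0$.

Suppose first that $Q_Y$ is even, and hence indefinite. Nikulin [19, Corollary 1.12.3] shows that an even lattice embeds primitively in an even unimodular lattice of given indices, provided that such a lattice exists, the indices are large enough, and the corank exceeds the number of generators of the discriminant group. This applies because $2n+r>n$.

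Now let $Q_Y$ be odd. Decompose $Q_X$ into summands $U$ of the forms $\langle\pm1\rangle$, $\pm E_8$ and the hyperbolic plane $H$. The table gives primitive embeddings of the rescaled lattice $U(3)$ in unimodular lattices, together with the resulting increase in $(b^+,b^-)$. Negatives are treated symmetrically.

| $U$ | Embedding of $U(3)$ | Increase |
|---|---|---|
| $\langle1\rangle$ | $(1,1,1)\in3\langle1\rangle$ | $(2,0)$ |
| $\langle1\rangle$, $E_8$, $H$ | $x\mapsto(2x,x)\in U\oplus(-U)$ | $(0,1)$, $(0,8)$, $(1,1)$ |
| $E_8$ | $x\mapsto(x,\iota x)\in E_8\oplus8\langle1\rangle$ | $(8,0)$ |
| $H$ | $(1;1,0,0,0),\ (3;0,2,2,1)\in\langle1\rangle\oplus4\langle-1\rangle$ | $(0,3)$ |

Here $\iota:E_8(2)\to8\langle1\rangle$ is the embedding given by the extended Hamming code.

The indices of $Q_Y$ exceed those of $Q_X$ by a total of $2n+r$. Whenever the unused excess is at least $2\operatorname{rank}U$, one of the listed embeddings or its negative fits, and it uses at most that amount. So all summands can be embedded with some excess left over. Fill this with summands $\langle\pm1\rangle$.

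The result is an odd unimodular lattice with the indices of $Q_Y$, and it is diagonal in the definite case. It is therefore isomorphic to $Q_Y$. The leftover summands make $K$ odd. ∎

**Lemma A.2.** *Given a basis $e_i$ of $H_2(X)$, there is a basis $\{e_{i,s}\}\cup\{z_1,\dots,z_r\}$ of $H_2(Y)$ satisfying (5.1). If $Q_Y$ is odd, we may assume that $z_1\cdot z_1$ is odd and that the characteristic class modulo $2$ has nonzero coefficient on some $z_j$.*

*Proof.* The adjoint $\psi$ of $\varphi$ is onto, has kernel $K$, and satisfies $\psi\varphi=3$. Choose $y_i$ with $\psi(y_i)=e_i$. The vectors $t_i=\varphi(e_i)-3y_i$ lie in $K$. They are independent modulo $3$ because $\varphi$ is primitive.

Reduction $SL_{2n+r}(\mathbb Z)\to SL_{2n+r}(\mathbb Z/6)$ is onto. So $K$ has a basis
$$t'_1,\dots,t'_n,\ u_1,\dots,u_n,\ z_1,\dots,z_r$$
with $t'_i\equiv t_i\pmod3$ and with any prescribed reduction modulo $2$. Changing the $y_i$ by elements of $K$, we may assume that $t_i=t'_i$. Set
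$$e_{i,0}=y_i,\qquad e_{i,1}=y_i+u_i,\qquad e_{i,2}=y_i+t_i-u_i.$$
Together with the $z_j$ these form a basis. We have $\psi(e_{i,s})=e_i$ and $\sum_se_{i,s}=\varphi(e_i)$, which gives (5.1).

Modulo $2$, the lattice $H_2(Y)$ is the orthogonal sum of $\operatorname{im}\varphi$ and $K$. If $K$ is odd, its characteristic class $\rho$ is nonzero, and $\rho\cdot\rho\equiv r\pmod2$. For $r$ odd, prescribe $z_1\equiv\rho$. For $r$ even, prescribe an odd vector $z_1$ and $z_2\equiv\rho$. ∎

## References

1. I. Berstein and A. Edmonds, *The degree and branch set of a branched covering*, Invent. Math. 45 (1978).
2. R. Blair, P. Cahn, A. Kjuchukova and J. Meier, *Note on three-fold branched covers of $S^4$*, arXiv:1909.11788.
3. P. Cahn and A. Kjuchukova, *The dihedral genus of a knot*, arXiv:1812.10842.
4. J. Conant and P. Teichner, *Grope cobordism of classical knots*, Topology 43 (2004).
5. D. Dummit, *A note on the equivalence of the parity of class numbers and the signature ranks of units in cyclotomic fields*, arXiv:1812.04973.
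6. A. Edmonds, *Extending a branched covering over a handle*, Pacific J. Math. 79 (1978).
7. M. Freedman and F. Quinn, *Topology of 4-manifolds*, Princeton University Press, 1990.
8. S. Garoufalidis and A. Kricker, *Finite type invariants of cyclic branched covers*, Topology 43 (2004).
9. S. Garoufalidis and J. Levine, *Concordance and 1-loop clovers*, Algebr. Geom. Topol. 1 (2001).
10. C. Geske, A. Kjuchukova and J. Shaneson, *Signatures of topological branched covers*, arXiv:1901.05858.
11. R. Gompf and A. Stipsicz, *4-manifolds and Kirby calculus*, American Mathematical Society, 1999.
12. K. Habiro, *Claspers and finite type invariants of links*, Geom. Topol. 4 (2000).
13. S. Kaplan, *Constructing framed 4-manifolds with given almost framed boundaries*, Trans. Amer. Math. Soc. 254 (1979).
14. A. Kjuchukova, *Dihedral branched covers of four-manifolds*, arXiv:1608.03329.
15. A. Kjuchukova and K. Orr, *Extending quotients of knot groups over surfaces in $B^4$*, arXiv:2604.00460.
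16. S. Matveev, *Generalized surgeries of three-dimensional manifolds and representations of homology spheres*, Mat. Zametki 42 (1987).
17. J. M. Montesinos, *4-manifolds, 3-fold covering spaces and ribbons*, Trans. Amer. Math. Soc. 245 (1978).
18. H. Murakami and Y. Nakanishi, *On a certain move generating link-homology*, Math. Ann. 284 (1989).
19. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).
20. R. Piergallini, *Four-manifolds as 4-fold branched covers of $S^4$*, Topology 34 (1995).
21. R. Piergallini and D. Zuddas, *Branched coverings of $CP^2$ and other basic 4-manifolds*, arXiv:1707.03667.
22. M. Powell, A. Ray and P. Teichner, *The 4-dimensional disc embedding theorem and dual spheres*, arXiv:2006.05209.
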